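\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calM}{{\mathcal{M}}}
\newcommand{\SL}{{\mathrm{SL}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[The Reflection Criterion for CMV Matrices]{A Short Proof of the Reflection Criterion\\ for Quantum Walks and CMV Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
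Cedzich and Fillman proved that a generalized extended CMV matrix has no eigenvalues if its Verblunsky coefficients have infinitely many exponentially accurate reflection symmetries. We give a short, self-contained proof, with an explicit constant. In suitable coordinates, conjugating a Verblunsky coefficient transposes the transfer matrix. This yields a one-line identity, and two applications of it show that an eigenvector would force a determinant equal to one to tend to zero. The same argument gives the version of the theorem in terms of the Lyapunov exponent, as well as the Jitomirskaya--Simon criterion for Schr\"odinger operators.
\end{abstract}

\maketitle

\textbf{Keywords.} CMV matrices, quantum walks, continuous spectrum, reflections, transfer matrices
\medskip

\textbf{MSC 2020 Classifications. Primary:} 47B93 \textbf{Secondary:} 47A10, 47B36, 81Q10
\bigskip

\section{Introduction}

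A positive Lyapunov exponent suggests that a one-dimensional operator should have pure point spectrum, but symmetries of the coefficients can prevent this. If the coefficients are almost invariant under a reflection through a distant center, then the mirror image of a bound state is almost a second bound state at the same energy, and in one dimension there is no room for both. Cedzich and Fillman \cite{CF} established a criterion of this kind for CMV matrices. The purpose of this note is to give a much shorter proof of their theorem.

The criterion originates in work of Jitomirskaya--Simon \cite{JS} on Schr\"odinger operators. Hof--Knill--Simon \cite{HKS} carried it over to subshifts, and Jitomirskaya--Liu \cite{JL} found its sharp quantitative form, which they use again in the recent paper \cite{JL26}. The established argument has three steps. One shows that the Wronskian of an eigenfunction and its mirror image is small, deduces that the eigenfunction is either almost even or almost odd at the center, and transports this information to the origin by comparing two products of transfer matrices. The proof in \cite{CF}, which is the only one we know for CMV matrices, follows this plan after making the parameters $\rho_n$ imaginary by the gauge equivalence of \cite{CFLOZ}. Its first step rests on an eight-term identity verified in an appendix, and the centers fall into four classes, one of which is treated in detail.

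We make two changes. First, we use one-step transfer matrices for which the reflection symmetry becomes transposition. The Wronskian identity then takes one line and is the same for all centers. Second, we drop the last two steps of the plan. We instead apply the same identity to a second solution and take a determinant. This shortens the argument for Schr\"odinger operators as well.

Several ingredients are borrowed. The first estimate in the proof of Lemma~\ref{lem:main} is the Wronskian step of \cite{JS}. The transfer matrix \eqref{eq:A} is the Szeg\H{o} matrix \cite{Simon} in the form used by Ablowitz--Ladik \cite{AL}. We reach it by the doubling device of Gesztesy--Zinchenko \cite{GZ}, whose relation to the Szeg\H{o} recursion is known (see \cite{DFO}), and we remove the phases of the $\rho_n$ in the spirit of \cite{CFLOZ}. Transfer matrices across exact palindromes were used to exclude decaying solutions by Damanik--Ghez--Raymond \cite{DGR} and Damanik--Hundertmark \cite{DH}, under additional hypotheses on their traces. Liu \cite{Liu} combines reflection identities for transfer matrices with the relation $ad-bc=1$ when both an exact reflection and approximate repetitions are present. The proof of the main theorem does not invoke a result from any of these papers.

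One-dimensional split-step quantum walks can be written as generalized CMV matrices \cite{CGMV,CFLOZ}, so the results may also be read as excluding bound states for such walks.
\medskip

Section~\ref{sec:results} contains the statements, and Section~\ref{sec:proofs} the proofs.

\section{Results}\label{sec:results}

\subsection{General Results}

Let $\bbD$ be the open unit disk and let $\alpha\in\bbD^\bbZ$. A sequence $\rho\in\bbC^\bbZ$ is \emph{admissible} if $|\alpha_n|^2+|\rho_n|^2=1$ for all $n$. The associated \emph{generalized extended CMV matrix} is the unitary operator $\calE_{\alpha,\rho}=\calL\calM$ on $\ell^2(\bbZ)$, where
\begin{equation}\label{eq:LM}
\calL=\bigoplus_{n\text{ even}}\Theta_n,\qquad
\calM=\bigoplus_{n\text{ odd}}\Theta_n,\qquad
\Theta_n=\begin{bmatrix}\overline{\alpha_n}&\rho_n\\ \overline{\rho_n}&-\alpha_n\end{bmatrix},
\end{equation}
and the unitary block $\Theta_n$ acts on the coordinates $n,n+1$. The choice $\rho_n=(1-|\alpha_n|^2)^{1/2}$ gives the standard extended CMV matrix. Our hypotheses are those of \cite{CF}, namely the bound
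\begin{equation}\label{eq:bound}
r_0:=\sup_{n\in\bbZ}|\alpha_n|<1
\end{equation}
and the following approximate symmetry.

\begin{definition}\label{def:refl}
Let $B>0$. A sequence $\alpha\in\bbC^\bbZ$ is \emph{$B$-reflective} if there are infinitely many centers $\zeta\in\frac12\bbZ$ for which
\begin{equation}\label{eq:refl}
|\alpha_{2\zeta-n}-\overline{\alpha_n}|<e^{-B|\zeta|}
\quad\text{whenever } n\in\bbZ \text{ and } |n-\zeta|\le e^{B|\zeta|}.
\end{equation}
\end{definition}

Our goal is \cite[Theorem~2.2]{CF}, which we state with an explicit value of its constant $B_0$.

\begin{theorem}\label{t:main}
Let $\alpha$ obey \eqref{eq:bound} and be $B$-reflective for some
\[
B>B_0:=\log\frac{1+r_0}{1-r_0}.
\]
Then $\calE_{\alpha,\rho}$ has no eigenvalues, for every admissible $\rho$.
\end{theorem}

\begin{remark}
We record two features of the proof.
\begin{enumerate}[label={\rm(\alph*)}]
\item It treats positive and negative centers, and integer and half-integer centers, simultaneously.
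\item It uses no symmetry of $\rho$. In particular, the passage to imaginary $\rho_n$, which is essential to the method of \cite{CF} (see Remark~2.3(a) there), is not needed.
\end{enumerate}
\end{remark}

For almost-periodic coefficients, the threshold can be made to depend on the spectral parameter. Suppose that the closure $\Omega$ of the set of translates of $\alpha$ in $\ell^\infty(\bbZ)$ is compact, and let $\mu$ be the unique shift-invariant probability measure on $\Omega$. For $z\in\partial\bbD$, the Lyapunov exponent is
\begin{equation}\label{eq:LE}
L(z)=\lim_{n\to\infty}\frac1n\int_\Omega\log\|S(\omega_{n-1})\cdots S(\omega_0)\|\,d\mu(\omega),
\qquad
S(a)=\frac{1}{\sqrt{1-|a|^2}}\begin{bmatrix}z&-\overline a\\-az&1\end{bmatrix}.
\end{equation}
The next statement is \cite[Theorem~2.5]{CF}.

\begin{theorem}\label{t:quant}
Let $\alpha$ obey \eqref{eq:bound} and be almost-periodic and $B$-reflective, and let $\rho$ be admissible. Then no $z\in\partial\bbD$ with $2L(z)<B$ is an eigenvalue of $\calE_{\alpha,\rho}$.
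\end{theorem}

\subsection{Examples and Applications}

For the applications of these two theorems to the unitary almost-Mathieu operator, the mosaic model, and subshifts, we refer to \cite{CF}. The core of our proof concerns arbitrary sequences in $\SL(2,\bbC)$, and we illustrate this by recovering the Schr\"odinger criterion of \cite{JS} in the following form.

\begin{coro}\label{coro:JS}
Let $V:\bbZ\to\bbR$ be bounded and $B$-reflective with $B>2\log(3+2\|V\|_\infty)$. Then the operator $(Hu)_n=u_{n+1}+u_{n-1}+V_nu_n$ has no eigenvalues on $\ell^2(\bbZ)$.
\end{coro}

\section{Proofs of Results}\label{sec:proofs}

Since $\calE_{\alpha,\rho}$ is unitary, its eigenvalues lie on $\partial\bbD$. Fix $z\in\partial\bbD$ and a square root $\lambda$ of $z$, and put
\begin{equation}\label{eq:A}
A(a)=\frac{1}{\sqrt{1-|a|^2}}\begin{bmatrix}\lambda&-\overline a\\-a&\lambda^{-1}\end{bmatrix},\qquad a\in\bbD.
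\end{equation}
By inspection,
\begin{equation}\label{eq:Aprops}
\det A(a)=1,\qquad A(a)^\top=A(\overline a).
\end{equation}

\begin{lemma}\label{lem:transfer}
If $z$ is an eigenvalue of $\calE_{\alpha,\rho}$, then the recursion $\psi_{n+1}=A(\alpha_n)\psi_n$ has a nonzero solution in $\ell^2(\bbZ,\bbC^2)$.
\end{lemma}

\begin{proof}
Let $u$ be an eigenvector and put $v=\lambda^{-1}\calM u\in\ell^2(\bbZ)$, so that $\calM u=\lambda v$ and $\calL v=\lambda u$. Set $(x_n,y_n)=(u_n,v_n)$ for even $n$ and $(x_n,y_n)=(v_n,u_n)$ for odd $n$. Read block by block, the two equations say that for every $n$,
\[
\Theta_n\begin{bmatrix}y_n\\x_{n+1}\end{bmatrix}=\lambda\begin{bmatrix}x_n\\y_{n+1}\end{bmatrix},
\qquad\text{and hence}\qquad
\Theta_n^*\begin{bmatrix}x_n\\y_{n+1}\end{bmatrix}=\lambda^{-1}\begin{bmatrix}y_n\\x_{n+1}\end{bmatrix}.
\]
The top rows give
\[
\rho_nx_{n+1}=\lambda x_n-\overline{\alpha_n}y_n,\qquad
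\rho_ny_{n+1}=-\alpha_nx_n+\lambda^{-1}y_n.
\]
We may therefore take $\psi_n=g_n(x_n,y_n)^\top$, where the unimodular numbers $g_n$ are defined by $g_0=1$ and $g_{n+1}=g_n\rho_n/|\rho_n|$ for $n\in\bbZ$.
\end{proof}

\begin{notation}
For $p,q\in\bbC^2$, we write $p\cdot q=p^\top q$ for the symmetric bilinear product (without complex conjugation), and $[p,q]$ for the matrix with columns $p$ and $q$. Note that $|p\cdot q|\le\|p\|\|q\|$.
\end{notation}

\begin{lemma}\label{lem:main}
Let $A_n\in\SL(2,\bbC)$ for $n\in\bbZ$, and let $C>0$ and $B>2\gamma\ge0$. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item every solution of $\varphi_{n+1}=A_n\varphi_n$ satisfies $\|\varphi_n\|=O(e^{\gamma|n|})$;
\item for infinitely many $\zeta\in\frac12\bbZ$, one has $\|A_n-A_{2\zeta-n}^\top\|\le Ce^{-B|\zeta|}$ whenever $|n-\zeta|\le e^{B|\zeta|}$.
\end{enumerate}
Then no nonzero solution belongs to $\ell^2(\bbZ,\bbC^2)$.
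\end{lemma}

\begin{proof}
Suppose that $\psi$ is a solution with $\sum_n\|\psi_n\|^2=1$. For $\zeta$ as in (ii), write
\[
k=2\zeta+1,\qquad \varepsilon=e^{-B|\zeta|},\qquad I=\{n\in\bbZ:|n-\zeta|\le1/\varepsilon\}.
\]
All limits below are taken as $|\zeta|\to\infty$ through these centers. For large $|\zeta|$, the interval $I$ contains $0$ and $k$ and has at least $1/\varepsilon$ elements. Moreover, $\psi_k\to0$, and $\varepsilon|k|e^{\gamma|k|}\to0$ because $B>2\gamma$.

For any solution $\varphi$, define $W_n(\varphi)=\psi_{k-n}\cdot\varphi_n$. Since $\varphi_{n+1}=A_n\varphi_n$ and $\psi_{k-n}=A_{2\zeta-n}\psi_{2\zeta-n}$,
\begin{equation}\label{eq:key}
W_{n+1}(\varphi)-W_n(\varphi)=\psi_{2\zeta-n}\cdot\big(A_n-A_{2\zeta-n}^\top\big)\varphi_n.
\end{equation}

First take $\varphi=\psi$. By \eqref{eq:key}, (ii), and the Cauchy--Schwarz inequality,
\[
\sum_{n\in I}|W_n(\psi)|\le1,\qquad \sum_{n\in I}|W_{n+1}(\psi)-W_n(\psi)|\le C\varepsilon.
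\]
The first bound provides an $n\in I$ with $|W_n(\psi)|\le\varepsilon$, and the second then gives
\begin{equation}\label{eq:first}
|\psi_0\cdot\psi_k|=|W_0(\psi)|\le(1+C)\varepsilon.
\end{equation}

Next take a solution $\varphi$ with $\det[\psi_0,\varphi_0]=1$, chosen independently of $\zeta$. Summing \eqref{eq:key} over the $|k|$ steps between $0$ and $k$, and using (i), (ii), and $\|\psi_n\|\le1$, we get
\begin{equation}\label{eq:second}
\psi_0\cdot\varphi_k-\varphi_0\cdot\psi_k=W_k(\varphi)-W_0(\varphi)=O\big(\varepsilon|k|e^{\gamma|k|}\big)\longrightarrow0.
\end{equation}

Since each $A_n$ has determinant one, $\det[\psi_k,\varphi_k]=1$ as well. Thus
\[
1=\det\big([\psi_0,\varphi_0]^\top[\psi_k,\varphi_k]\big)
=(\psi_0\cdot\psi_k)(\varphi_0\cdot\varphi_k)-(\psi_0\cdot\varphi_k)(\varphi_0\cdot\psi_k).
\]
The first product on the right is $O(\varepsilon e^{\gamma|k|})$ by \eqref{eq:first} and (i), so it tends to zero. In the second, $\varphi_0\cdot\psi_k\to0$ because $\psi_k\to0$, and then $\psi_0\cdot\varphi_k\to0$ by \eqref{eq:second}. This is a contradiction.
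\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{lem:transfer}, it is enough to check the hypotheses of Lemma~\ref{lem:main} for $A_n=A(\alpha_n)$. A matrix in $\SL(2,\bbC)$ has the same norm as its inverse. Splitting \eqref{eq:A} into its diagonal and off-diagonal parts therefore gives
\[
\|A_n^{\pm1}\|\le\frac{1+r_0}{\sqrt{1-r_0^2}}=e^{B_0/2},
\]
so (i) holds with $\gamma=B_0/2$. The map $a\mapsto A(a)$ is smooth on $\bbD$, so it is Lipschitz on the disk $|a|\le r_0$, say with constant $C$. By \eqref{eq:Aprops},
\[
\|A_n-A_{2\zeta-n}^\top\|=\|A(\alpha_n)-A(\overline{\alpha_{2\zeta-n}})\|\le C|\alpha_{2\zeta-n}-\overline{\alpha_n}|,
\]
so (ii) follows from \eqref{eq:refl}.
\end{proof}

The main theorem is now proved. For Theorem~\ref{t:quant} only the growth bound changes, and as in \cite{CF} we obtain it from Furman's theorem \cite{Furman}. That theorem states that if $T$ is a uniquely ergodic homeomorphism of a compact metric space with invariant measure $\mu$, and $f_n$ are continuous real functions with $f_{n+m}\le f_n+f_m\circ T^n$, then $\limsup_n\frac1n\max f_n\le\lim_n\frac1n\int f_n\,d\mu$.

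\begin{proof}[Proof of Theorem~\ref{t:quant}]
With the unitary matrix $D=\operatorname{diag}(\lambda,1)$, we have $A(a)=\lambda^{-1}DS(a)D^{-1}$. Hence $S$ may be replaced by $A$ in \eqref{eq:LE}, and $L(z)\ge0$.\footnote{In \cite{CF}, $L(z)$ is defined as half the exponent of the two-step matrices that propagate $(u_{2n},u_{2n-1})$. The definitions agree. Indeed, the construction in Lemma~\ref{lem:transfer} applies to all solutions $u\in\bbC^\bbZ$ of $\calE_{\alpha,\rho}u=zu$, and $\|\psi_{2n}\|^2=|u_{2n}|^2+|\overline{\rho_{2n-1}}u_{2n-1}-\alpha_{2n-1}u_{2n}|^2$ is comparable to $|u_{2n}|^2+|u_{2n-1}|^2$ with constants depending only on $r_0$.} Choose $\gamma$ with $L(z)<\gamma<B/2$. Furman's theorem, applied to the shift on $\Omega$ and $f_n(\omega)=\log\|A(\omega_{n-1})\cdots A(\omega_0)\|$, gives
\[
\sup_{m\in\bbZ}\|A(\alpha_{m+n-1})\cdots A(\alpha_m)\|=O(e^{\gamma n})\quad\text{as } n\to\infty.
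\]
The inverses of these products have the same norms, so hypothesis (i) of Lemma~\ref{lem:main} holds. Hypothesis (ii) was checked in the previous proof, and Lemma~\ref{lem:transfer} shows that $z$ is not an eigenvalue.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:JS}]
If $Hu=Eu$ with $0\ne u\in\ell^2(\bbZ)$, then $|E|\le2+\|V\|_\infty$, and $\psi_{n+1}=A_n\psi_n$ for
\[
\psi_n=\begin{bmatrix}u_n\\ iu_{n-1}\end{bmatrix},\qquad
A_n=\begin{bmatrix}E-V_n&i\\ i&0\end{bmatrix}\in\SL(2,\bbC).
\]
Since $\|A_n^{\pm1}\|\le3+2\|V\|_\infty$ and $\|A_n-A_{2\zeta-n}^\top\|=|V_{2\zeta-n}-V_n|$, this contradicts Lemma~\ref{lem:main}.
\end{proof}

\end{document}
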